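\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\lt}{\rightsquigarrow}
\newcommand{\st}[1]{\lVert #1\rVert}

\title{All $\tmf$-based Mahowald invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the $2$-primary $\tmf$-based Mahowald invariant of every element of $\pi_*(\tmf^{tC_2})$, and so determine the $E_\infty$-page of the Atiyah--Hirzebruch spectral sequence for $\tmf^{tC_2}$. This extends Quigley's calculation of $M_{\tmf}(M_{bo}(2^i))$ and corrects it in ten of the thirty-two congruence classes of $i$. We deduce that, for $i>1$ in twenty-three of these classes, the homotopy $\beta$-element $M(M(2^i))$ is not a lift of its $\tmf$-based approximation.
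\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Mahowald invariant and homotopy Greek letter families}

The Mahowald invariant assigns to a nonzero stable homotopy class $y$ a coset $M(y)$ of nonzero classes, and it tends to raise chromatic height. Mahowald and Ravenel \cite{MR93} therefore proposed $M(p^i)$ and $M(M(p^i))$ as definitions of the $\alpha$- and $\beta$-families which make sense at every prime. The first family is known at all primes, and the second is known for $p\geq5$ \cite{MR93,Sad92}. Behrens found infinitely many members of the second family at $p=3$ \cite{Beh06} and its first seven members at $p=2$ \cite{Beh07}.

\subsection{The $E$-based Mahowald invariant}

Let $E$ be a ring spectrum with trivial $C_2$-action, and let $P_n^\infty$ be the stunted real projective spectrum with bottom cell in dimension $n$. For $y\in\pi_d(E^{tC_2})$, take the least integer $N$ for which $y$ has nonzero image in $E_d(\Sigma P^\infty_{-N})$. The \emph{$E$-based Mahowald invariant} $M_E(y)\subset\pi_{d+N-1}(E)$ is the set of dashed arrows making the following square commute.
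\begin{equation}\label{Eqn:MI}
\begin{tikzcd}
S^d \arrow[d,"y"'] \arrow[r,dashed] & \Sigma^{-N+1}E \arrow[d]\\
E^{tC_2}\arrow[r] & E\wedge\Sigma P^\infty_{-N}
\end{tikzcd}
\end{equation}

The invariants $M_{bo}(2^i)$, $i\geq0$, run through the additive generators $1,\eta,\eta^2,\alpha,\beta,\eta\beta,\ldots$ of $\pi_*(bo)$ \cite{MR93}. Bailey and Ricka \cite{BR19} split $\tmf^{tC_2}$ into suspensions of $bo$. Using this, Quigley \cite{Qui22} tabulated $M_{\tmf}(M_{bo}(2^i))$ and proposed to obtain $M(M(2^i))$ by lifting the answer to the sphere. His calculation starts from the algebraic invariants of Davis and Mahowald \cite{DM82}. It combines Behrens' filtered invariants with the Atiyah--Hirzebruch spectral sequence (AHSS) through the $E_8$-page.

\subsection{Statement of main result}

Write $R_*=\pi_*(\tmf^{tC_2})$. A splitting of $\tmf^{tC_2}$ is not unique, and the value of $M_{\tmf}$ on $\pi_*(bo)$ depends on it, so we first fix generators. The string orientation gives a unit $x\in R_{-8}$. Although the discriminant does not lie in $\pi_{24}(\tmf)$, it defines a class $\Delta\in R_{24}$. Put
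\[
\beta=\Delta x^2\in R_8,\qquad t=\beta x\in R_0 .
\]
We show in Section \ref{Sec:Ring} that
\[
R_0=\z_2[[t]],\qquad R_1=\f_2[[t]]\,\eta,\qquad R_2=\f_2[[t]]\,\eta^2,\qquad R_4=\z_2[[t]]\,\alpha ,
\]
and that $R_d=0$ for $d=3,5,6,7$. Here $\alpha$ is any generator of $R_4$. These names place $\pi_*(bo)$ additively inside $R_*$. By binary expansion, each element of $R_d$ is uniquely a possibly infinite sum of distinct \emph{monomials}
\[
2^i\beta^kx^j,\qquad \eta\beta^kx^j,\qquad\eta^2\beta^kx^j,\qquad 2^i\alpha\beta^kx^j\qquad(i,k\geq0,\ j\in\z).
\]

We name elements of $\pi_*(\tmf)$ as in \cite{BR21}, where a subscript $k$ raises the stem by $24k$. Thus $\eta_k$, $B_k$, $C_k$ and $D_k$ correspond to $\eta\Delta^k$, $c_4\Delta^k$, $2c_6\Delta^k$ and $d_k\Delta^k$, where $d_k=8/\gcd(k,8)$. Precise choices are made in Section \ref{Sec:tmf}.

\begin{thm}\label{Thm:Main}
The $\tmf$-based Mahowald invariant of every nonzero element of $R_*$ is given by the following rules.
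\begin{enumerate}
\item For $0\leq k\leq7$, the invariant of each monomial in the table contains the listed class. Stems are in parentheses.
\[
{\small\setlength{\arraycolsep}{3.5pt}\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|l|l|l|l|}
\hline
k&\beta^k&2\beta^k&4\beta^k&8\beta^k&\eta\beta^k&\eta^2\beta^k\\ \hline
0&1\ (0)&\eta\ (1)&\eta^2\ (2)&4\nu\ (3)&\nu\ (3)&\nu^2\ (6)\\
1&\kb\ (20)&\eta\kb\ (21)&\eta^2\kb\ (22)&D_1\ (24)&\eta_1\ (25)&\nu\eta_1\ (28)\\
2&\eta_1\kb\ (45)&\eta\eta_1\kb\ (46)&D_2\ (48)&4\nu_2\ (51)&\eta_1^2\ (50)&\nu\eta_1^2\ (53)\\
3&\eta_1\kb^2\ (65)&\eta\nu_2\kappa\ (66)&\nu\nu_2\kappa\ (68)&D_3\ (72)&\eta_1^2\kb\ (70)&\eta_1^3\ (75)\\
4&\eta_1^2\kb^2\ (90)&D_4\ (96)&\eta\eta_4\ (98)&4\nu_4\ (99)&\eta_4\ (97)&\nu\eta_4\ (100)\\
5&\nu\kappa_4\ (113)&D_4\kb\ (116)&\eta\eta_4\kb\ (118)&D_5\ (120)&\eta_4\kb\ (117)&\eta_1\eta_4\ (122)\\
6&\eta_4\kb^2\ (137)&\epsilon_5\kappa\ (142)&D_6\ (144)&4\nu_6\ (147)&\epsilon_5\kappa\ (142)&4\nu_6\ (147)\\
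7&\nu_6\kappa\ (161)&\eta\nu_6\kappa\ (162)&\nu\nu_6\kappa\ (164)&D_7\ (168)&\nu\nu_6\kappa\ (164)&D_7\ (168)\\ \hline
\end{array}}
\]
\item For $j,k\geq0$ and $i=0,1,2,3$, both $M_{\tmf}(2^{4j+i+4}\beta^k)$ and $M_{\tmf}(2^{4j+i}\alpha\beta^k)$ contain
\[
c_4^jB_k,\qquad \eta c_4^jB_k,\qquad\eta^2c_4^jB_k,\qquad c_4^jC_k,
\]
respectively.
\item For every $y\neq0$, we have $M_{\tmf}(xy)=M_{\tmf}(y)$ and $M_{\tmf}(\beta^8y)\supset\Delta^8M_{\tmf}(y)$.
\item Write $y\neq0$ as a sum of distinct monomials, and let $\mu_1,\ldots,\mu_r$ be those whose invariants lie in the lowest stem. If $z_j\in M_{\tmf}(\mu_j)$, then $z_1+\cdots+z_r\in M_{\tmf}(y)$.
\end{enumerate}
In particular, the invariants of the monomials form an $\f_2$-basis of the $E_\infty$-page of the AHSS.
\end{thm}

The main theorem of \cite{Qui22} concerns the monomials $\beta^k$, $\eta\beta^k$, $\eta^2\beta^k$ and $\alpha\beta^k$. We compare with the tables in the arXiv version of that paper.

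\begin{cor}\label{Cor:Compare}
The values of $M_{\tmf}(M_{bo}(2^i))$ given in \cite{Qui22} hold in twenty-two congruence classes of $i$ modulo $32$. The other ten are corrected as follows.
\[
\begin{array}{|c|c|l|l|}
\hline
i&M_{bo}(2^i)&\text{stated value}&\text{correct value}\\ \hline
7&\alpha\beta&\epsilon_1\ (32)&B_1\ (32)\\
17&\eta\beta^4&\nu_4\ (99)&\eta_4\ (97)\\
18&\eta^2\beta^4&\nu\nu_4\ (102)&\nu\eta_4\ (100)\\
20&\beta^5&D_4\kb\ (116)&\nu\kappa_4\ (113)\\
21&\eta\beta^5&\eta_1\eta_4\ (122)&\eta_4\kb\ (117)\\
22&\eta^2\beta^5&\eta_1\kb^5\ (125)&\eta_1\eta_4\ (122)\\
23&\alpha\beta^5&\epsilon_5\ (128)&B_5\ (128)\\
24&\beta^6&\kappa^2\kappa_4\ (138)&\eta_4\kb^2\ (137)\\
29&\eta\beta^7&\eta\nu_6\kappa\ (162)&\nu\nu_6\kappa\ (164)\\
30&\eta^2\beta^7&\nu\nu_6\kappa\ (164)&D_7\ (168)\\ \hline
\end{array}
\]
For $i=20$, the stated value is the invariant of $2\beta^5$. In the other nine rows, it is not in the invariant of any element of $R_*$ of the relevant degree, so no other splitting recovers it.
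\end{cor}

The calculation also limits the proposed passage to the sphere. Let $h\colon\pi_*(S^0)\to\pi_*(\tmf)$ be the Hurewicz map.

\begin{cor}\label{Cor:Sphere}
Let $i\geq1$ and $y\in M(2^i)$.
\begin{enumerate}
\item If $h(M(y))$ meets $M_{\tmf}(M_{bo}(2^i))$, then $i=1$ or
\[
i\equiv2,\ 6,\ 10,\ 13,\ 18,\ 20,\ 21,\ 25,\ 29\pmod{32}.
\]
\item If $i\equiv1,2\pmod4$, then $|M(y)|\leq|M_{\tmf}(M_{bo}(2^i))|$. The inequality is strict unless $i$ is listed in (1).
\end{enumerate}
\end{cor}

\subsection{Techniques: Products and a gap in $\pi_*(\tmf)$}

We compute very few differentials. The stem of $M_{\tmf}(yy')$ is at least the sum of the stems of $M_{\tmf}(y)$ and $M_{\tmf}(y')$, so lower bounds pass from small powers of $\beta$ to large ones, and upper bounds pass the other way. Comparison with $KO[[q]]$ and with Lubin--Tate theory gives rough upper bounds. Since $\pi_*(\tmf)$ has no $c_4$-power torsion in stems $165$ through $191$, these bounds already determine the last row of the table in Theorem \ref{Thm:Main}. We then work backwards from that row.

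\subsection{Remaining questions}

We do not determine $M(M(2^i))$. In particular, we do not decide whether the lift exists throughout the nine congruence classes of Corollary \ref{Cor:Sphere}. We also do not determine the page at which the AHSS collapses.

\subsection{Outline}

Section \ref{Sec:AHSS} collects the properties of the AHSS that we need. Section \ref{Sec:Ring} describes the ring $R_*$. We prove Theorem \ref{Thm:Main} and Corollary \ref{Cor:Compare} in Section \ref{Sec:MI}, and Corollary \ref{Cor:Sphere} in Section \ref{Sec:Sphere}.

\subsection{Conventions}

The spectra $S^0$, $bo$, $KO$ and $\tmf$ are completed at $2$. We abbreviate $\pi_s(\tmf)$ to $\pi_s$, and all elements are homogeneous. As in \cite{Qui22}, we specify a Mahowald invariant by giving one element of the coset.

\section{The Atiyah--Hirzebruch spectral sequence for $\tmf^{tC_2}$}\label{Sec:AHSS}

\subsection{The homotopy groups of $\tmf$}\label{Sec:tmf}

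Let $c_4\in\pi_8$ be the lift of Adams filtration four of the modular form $c_4$, and let $\Gamma_*\subset\pi_*$ be the ideal of $c_4$-power torsion. Let $K=KO[[q]]$. There is a ring map $\tmf\to K$ realizing $q$-expansion \cite[Appendix A]{HL16}. We use the following parts of the calculation of $\pi_*$ by Hopkins and Mahowald; see \cite[Ch.~9]{BR21} and \cite{Bau08,CDN24,DFHH14}.

\smallskip\noindent\textbf{(T1)} The kernel of $\pi_*\to\pi_*K$ is $\Gamma_*$. The image has a basis, over $\z_2$ in degrees divisible by four and over $\f_2$ otherwise, consisting of
\[
d_k\Delta^k,\qquad \eta^ec_4^{j+1}\Delta^k\ \ (0\leq e\leq2),\qquad 2c_6c_4^j\Delta^k\qquad(j,k\geq0),
\]
together with $\eta\Delta^k$ for $k\equiv0,1,4$ and $\eta^2\Delta^k$ for $k\equiv0,1,2,4,5\pmod 8$.

\smallskip\noindent\textbf{(T2)} Multiplication by $\Delta^8$ is an isomorphism $\Gamma_s\to\Gamma_{s+192}$ for $s\geq0$. The nonzero groups $\Gamma_s$ with $s<192$ have the following generators. Orders greater than two are in brackets.
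\[
{\small\begin{array}{rl|rl|rl|rl|rl}
3&\nu\ [8]&34&\kappa\kb&66&\eta\nu_2\kappa&113&\nu\kappa_4&138&\eta\eta_4\kb^2\\
6&\nu^2&35&\nu\epsilon_1&68&\nu\nu_2\kappa&116&D_4\kb\ [4]&142&\epsilon_5\kappa\\
8&\epsilon&39&\eta_1\kappa&70&\eta_1^2\kb&117&\eta_4\kb&147&\nu_6\ [8]\\
9&\eta\epsilon&40&\kb^2\ [4]&75&\eta_1^3&118&\eta\eta_4\kb&148&\eta\nu_6\\
14&\kappa&41&\eta\kb^2&80&\kb^4&123&\nu_5\ [4]&149&\eta^2\nu_6\\
15&\eta\kappa&42&\eta^2\kb^2&85&\eta_1\kb^3&124&\eta\nu_5&150&\nu\nu_6\ [8]\\
17&\nu\kappa&45&\eta_1\kb&90&\eta_1^2\kb^2&125&\eta^2\nu_5&153&\nu^2\nu_6\\
20&\kb\ [8]&46&\eta\eta_1\kb&99&\nu_4\ [8]&128&\epsilon_5&155&\epsilon\nu_6\\
21&\eta\kb&51&\nu_2\ [8]&100&\eta\nu_4&129&\eta\epsilon_5&156&\eta\epsilon\nu_6\\
22&\eta^2\kb&52&\eta\nu_2&102&\nu\nu_4&130&\kappa_4\kb\ [4]&161&\nu_6\kappa\\
27&\nu_1\ [4]&53&\eta^2\nu_2&104&\epsilon_4&131&\nu\epsilon_5&162&\eta\nu_6\kappa\\
28&\eta\nu_1&54&\nu\nu_2\ [4]&105&\eta\epsilon_4,\ \eta_1\kb^4&135&\eta_1\kappa_4&164&\nu\nu_6\kappa\\
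32&\epsilon_1&57&\nu^2\nu_2&110&\kappa_4\ [4]&136&\eta\eta_1\kappa_4&&\\
33&\eta\epsilon_1&59&\epsilon\nu_2&111&\eta\kappa_4&137&\eta_4\kb^2&&\\
&&60&\kb^3\ [4]&&&&&&\\
&&65&\eta_1\kb^2,\ \nu_2\kappa&&&&&&
\end{array}}
\]

\smallskip\noindent\textbf{(T3)} The products $\eta^3=4\nu$, $\nu^2\kappa$ and $\eta_1^2\kb^3$ are nonzero. The map $\pi_*\to\pi_*L_{K(2)}\tmf$ is injective.

\smallskip
The classes $D_k$, $\eta_1$ and $\eta_4$ are the unique lifts of $d_k\Delta^k$, $\eta\Delta$ and $\eta\Delta^4$. We let $B_k$ and $C_k$ be any lifts of $c_4\Delta^k$ and $2c_6\Delta^k$, subject to $B_0=c_4$ and to $\nu B_k=0$ for $k\equiv1\pmod4$. The last condition can be arranged by adding $\epsilon_k$. Note that $2\pi_{24k+11}=0$, so
\begin{equation}\label{Eqn:eta3}
\eta^3\pi_{24k+8}=0 .
\end{equation}

\subsection{Cycles, boundaries and products}

We use the equivariant description of the Mahowald invariant due to Bruner and Greenlees \cite{BG95}. Let $\sigma$ be the sign representation and put $X_n=X_n(E)=F(P_n^\infty,E)$. Thus $\pi_dX_n$ consists of the Borel equivariant maps $S^{d+n\sigma}\to E$, and smash product gives pairings $X_m\wedge X_n\to X_{m+n}$. There are cofiber sequences \cite{GM95}
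\[
X_{n+1}\xrightarrow{a}X_n\xrightarrow{r}\Sigma^{-n}E,\qquad X_n\xrightarrow{\varphi}E^{tC_2}\longrightarrow E\wedge\Sigma P^\infty_{-n}.
\]
Here $a\in\pi_0X_{-1}$ is the Euler class of $\sigma$, the map $r$ forgets the action, and $\varphi$ inverts $a$. The tower $\{X_n\}$ gives the AHSS. Its $E_1$-page has a copy of $\pi_*E$ in each filtration $n$, which corresponds to the cell $[-n]$ in \cite{Qui22}. A class in stem $s$ and filtration $n$ has total degree $s-n$.

\begin{defin}
Write $y\lt z$ if $y=\varphi(w)$ and $z=r(w)$ for some $w\in\pi_*X_n$; necessarily $n=|z|-|y|$. Put $Z_n=r(\pi_*X_n)$ and $I_n=r(\ker\varphi)\subset Z_n$. Let $\st{y}_E$ be the stem of $M_E(y)$, with $\st{0}_E=\infty$. Unless stated otherwise $E=\tmf$, and we omit the subscript.
\end{defin}

The cofiber sequences identify $X_n$ with the pullback of the lower and right-hand maps in \eqref{Eqn:MI} for $N=n+1$. Hence $y\lt z$ exactly when $z$ makes that square commute. The group $I_n$ is the kernel of the right-hand map on homotopy, and it consists of the boundaries in the AHSS. The maps $r$ and $\varphi$ are multiplicative up to sign, and signs do not matter by Lemma \ref{Lem:Basic}(3) below. We use the following consequences without further comment.
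\begin{itemize}
\item Suppose $y\lt z$. If $z\notin I_n$, then $M_E(y)=z+I_n$. If $z\in I_n$, then $\st{y}_E>|z|$.
\item The relation $\lt$ is natural in $E$ and additive in fixed degrees, and $z\lt z$ for $z\in\pi_*E$.
\item If $y\lt z$ and $y'\lt z'$, then $yy'\lt zz'$. Therefore
\[
\st{yy'}_E\geq\st{y}_E+\st{y'}_E,\qquad Z_mZ_n\subset Z_{m+n},\qquad I_mZ_n\subset I_{m+n}.
\]
\end{itemize}
In the sphere, $\eta\in M(2)$, $\nu\in M(\eta)$ and $|M(16)|=7$ \cite{MR93}. Since $\pi_7=0$, we obtain
\begin{equation}\label{Eqn:Sphere}
2\lt\eta\in Z_1,\qquad\eta\lt\nu\in Z_2,\qquad\st{16}\geq8 .
\end{equation}
As $\tmf$ is connective, $\st{y}\geq0$ for all $y$. Thus $u\lt1$ for every unit $u\in R_0$, and $M_{\tmf}(uy)=M_{\tmf}(y)$.

\begin{lem}\label{Lem:Basic}
\begin{enumerate}
\item There is a unit $x\in R_{-8}$ with $x^{\pm1}\lt1$. Hence $Z_n$ and $I_n$ depend only on $n$ modulo $8$, and $M_{\tmf}(xy)=M_{\tmf}(y)$.
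\item $Z_7=0$.
\item If $n$ is odd, then $2Z_n=0$. If $n$ is even, then $2\pi_*\subset I_n$.
\item If $4\mid n$, then $\eta\pi_*\subset I_n$, $\eta^2\pi_*\subset I_{n+1}$ and $\eta Z_{n+2}\subset2\pi_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This periodicity goes back to \cite{BDM02}. The bundle $8\sigma$ over $BC_2$ is spin. Its class $p_1/2\in H^4(BC_2;\z)=\z/2$ reduces to $w_4=0$, so it is a string bundle. The string orientation \cite{AHR10} gives an invertible Thom class in $\pi_{-8}X_8$ with underlying class $1$. Let $x$ be its image under $\varphi$.

(2) The cofiber sequence $C_{2+}\to S^0\to S^\sigma$ shows that $Z_{-1}$ is the kernel of the transfer $\pi_*\to\pi_*(\tmf^{hC_2})$. For $T=L_{K(2)}\tmf$, the transfer is the composite $T\to T\wedge BC_{2+}\to T^{hC_2}$. The first map is split injective. The second is the norm, which is a $K(2)$-localization \cite{HS96}. So the transfer for $T$ is split injective, and (T3) finishes the proof.

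(3) The even cells of $P_n^\infty$ attach to the preceding odd cells with degree two.

(4) For $4\mid n$, the class $\eta$ vanishes on the bottom cell of $P_{-n-1}^{-n+1}$. This gives the first inclusion, and multiplying by $\eta\in Z_1$ gives the second. The third holds because the top cell of $P_{n+2}^{n+4}$ attaches to $S^{n+2}\vee S^{n+3}$ by $(\eta,2)$.
\end{proof}

\subsection{Comparison with $KO[[q]]$}

The AHSS for $K$ is a product of copies of the AHSS for $KO$, one for each power of $q$. We recall three facts from \cite{DM84,MR93}. First, $\pi_0KO^{tC_2}=\mathbb{Q}_2$, so $K^{tC_2}$ is rational. Second, in total degrees divisible by four, every class of $\pi_*K$ is a permanent cycle and the boundaries are $2\pi_*K$. Third, $M_{KO}(2^i)$ contains a generator $g_i$ of $\pi_{\rho(i)}KO$, where
\[
\rho(0)=0,\quad\rho(1)=1,\quad\rho(2)=2,\quad\rho(3)=4,\qquad\rho(i+4)=\rho(i)+8 .
\]
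The basis elements in (T1) of a fixed degree have distinct orders of vanishing in $q$. Hence
\begin{equation}\label{Eqn:Kernel}
\ker(\pi_s\to\pi_sK/2)=\begin{cases}2\pi_s+\z_2D_k&\text{if }s=24k\text{ and }8\nmid k,\\ 2\pi_s+\Gamma_s&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{Lem:K}
Let $0\neq y\in R_d$ with $4\mid d$. Then $\st{y}\leq\st{y}_K$. If equality holds, then $M_{\tmf}(y)$ maps into $M_K(y)$. Otherwise $M_{\tmf}(y)$ lies in the kernel \eqref{Eqn:Kernel}, and it contains an element of $\Gamma_*$ or a class $D_k$.
\end{lem}

\begin{proof}
All but the last clause follow from naturality. For that clause, put $s=\st{y}$. If $s$ is odd, then $2\pi_s\subset\Gamma_s$. If $s$ is even, then $2\pi_s\subset I_{s-d}$.
\end{proof}

\begin{lem}\label{Lem:d3}
If $n\equiv2\pmod4$ and $s\equiv4\pmod8$, then $\pi_s\subset I_n+\Gamma_s$.
\end{lem}

\begin{proof}
The class $\eta^2c_4^jB_k$ is killed by $2$ and, by \eqref{Eqn:eta3}, by $\eta$. It therefore survives to $E_3$ in filtration $n-3$. For $KO$, the differential $d_3$ from this filtration takes $\eta^2$ to $g_3\in\langle\eta^2,\eta,2\rangle$. So $I_n$ contains a class with the same image as $c_4^jC_k$ in $\pi_*K/2$. Now apply (T1), \eqref{Eqn:Kernel} and Lemma \ref{Lem:Basic}(3).
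\end{proof}

\section{The ring $\pi_*(\tmf^{tC_2})$}\label{Sec:Ring}

\subsection{Generators}

The additive structure in the next proposition is due to Bailey and Ricka \cite{BR19}. We also need the action of $c_4$.

\begin{prop}\label{Prop:Ring}
Let $b=c_4x$. Then $R_0=\z_2[[b]]$, $R_1=\f_2[[b]]\eta$ and $R_2=\f_2[[b]]\eta^2$. The $R_0$-module $R_4$ is free of rank one, and $R_d=0$ for $d=3,5,6,7$.
\end{prop}

\begin{proof}
Put $H=\operatorname{colim}_nH^*(\Sigma P^\infty_{-n};\f_2)$. Since $H^*\tmf=A/\!/A(2)$ \cite{Mat16}, the inverse limit of the Adams spectral sequences for the spectra $\tmf\wedge\Sigma P^\infty_{-n}$ has $E_2$-term $\operatorname{Ext}_{A(2)}(H,\f_2)$. It converges strongly to $R_*$ \cite{CMP87}.

Let $H_j\subset H$ be the $A(2)$-submodule generated by the classes of degree at most $8j$. By \cite{LDMA80}, $H_j/H_{j-1}\cong\Sigma^{8j}A(2)/\!/A(1)$. Only finitely many $j$ contribute to each bidegree of $\operatorname{Ext}$, because $A(2)$ is finite. The Thom isomorphism shifts $H$ by eight and permutes the $H_j$. We obtain a spectral sequence
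\[
\operatorname{Ext}_{A(1)}(\f_2,\f_2)[x^{\pm1}]\Longrightarrow\operatorname{Ext}_{A(2)}(H,\f_2),
\]
in which the class detecting $c_4$ acts as the Bott class.

Both spectral sequences collapse. Indeed, the stems congruent to $3$ modulo $4$ vanish, so all classes in stems divisible by four are permanent cycles, and the other classes are $h_1$-power multiples of these. The associated graded of $R_*$ is therefore free over $\f_2[b,x^{\pm1}]$ on $h_0^i$, $h_1$, $h_1^2$ and an $h_0$-tower in stem four. The claim follows from completeness of the filtration.
\end{proof}

Thus $c_4$ acts injectively on $R_*$. So $\Gamma_*$ maps to zero in $R_*$, which means that $\Gamma_*\subset I_0$. Consequently
\begin{equation}\label{Eqn:Gamma}
\Gamma_*Z_n\subset I_n\quad\text{for all }n.
\end{equation}
The relations among the classes in (T1) also hold in $R_*$. In particular $b\cdot D_1x^3=8B_1x^4$ in $\z_2[[b]]$, so $D_1=8\Delta$ for a unique $\Delta\in R_{24}$. Cancelling powers of $2$ and $c_4$, we find $D_k=d_k\Delta^k$, $B_k=c_4\Delta^k$, $\eta_1=\eta\Delta$ and $\eta_4=\eta\Delta^4$ in $R_*$. With $t=\Delta x^3$, this gives
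\begin{equation}\label{Eqn:Lifts}
d_kt^k\lt D_k,\qquad t^8\lt\Delta^8,\qquad bt^k\lt B_k,\qquad\eta t\lt\eta_1,\qquad\eta t^4\lt\eta_4 .
\end{equation}
Since $K^{tC_2}$ is rational, we have $t\lt\Delta$ for $K$. Hence
\begin{equation}\label{Eqn:MK}
g_i\Delta^k\in M_K(2^it^k),\qquad\st{2^it^k}_K=24k+\rho(i).
\end{equation}

\subsection{Comparison with Lubin--Tate theory}

Let $L$ be the Lubin--Tate theory of the supersingular elliptic curve over $\f_4$, with its ring map $\tmf\to L$. We have $\pi_0L=W(\f_4)[[u_1]]$. The class $\Delta$ is a unit in $\pi_*L$, and modulo $2$ the class $v_1$ is a unit multiple of $u_1$ and $c_4=v_1^4$. For a coordinate $\xi$ on the formal group, put
\[
\Lambda=\pi_0L[[\xi]]\big/\big([2](\xi)/\xi\big).
\]
This is a domain of characteristic zero, $L^{tC_2}$ is even periodic, and $\pi_0L^{tC_2}=\Lambda[\xi^{-1}]$.

Modulo $2$, the series $[2](\xi)$ is $u_1\xi^2$ plus a unit multiple of $\xi^4$. So $\Lambda[\xi^{-1}]/2=\f_4((\xi))$, and $\Lambda$ maps onto $\f_4[[\xi]]$. Let $v$ denote the $\xi$-adic valuation of the mod $2$ reduction, extended to all even degrees by giving the units of $\pi_2L$ valuation zero. Then
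\[
v(v_1)=2,\qquad v(\Delta)=0,\qquad v(x)=4 .
\]
The last equality holds because our Thom class of $8\sigma$ and the complex one differ by a unit of $L^0(BC_2)$.

\begin{lem}\label{Lem:t}
We have $R_0=\z_2[[t]]$, and $b=c+ut$ with $c\in16\z_2^\times$ and $u\in R_0^\times$.
\end{lem}

\begin{proof}
Since $v(t)=12=v(b)$, the class $t$ is a uniformizer of $R_0/2=\f_2[[b]]$. Thus $R_0=\z_2[[t]]$, and $b=c+ut$ with $c\in\z_2$ and $u$ a unit. Setting $q=0$ gives a map $R_0\to\pi_0KO^{tC_2}$ which sends $t$ to $0$ and $b$ to $c$. As $b\lt c_4$, we have $\st{c}_{KO}=8=\rho(4)$.
\end{proof}

\begin{lem}\label{Lem:Upper}
For all $k\geq0$, we have $\st{\eta^2t^k}\leq24k+10$ and $\st{\eta t^k}\leq24k+7$.
\end{lem}

\begin{proof}
Since $\eta\lt\nu$, it suffices to prove the first bound. If it fails, then $\eta^2\Delta^k=\varphi(w)$ for some $w\in\pi_{24k+2}X_9$. The groups $\pi_*X_9(L)$ are even, and $\varphi$ maps $\pi_0X_9(L)$ isomorphically onto $\xi^5\Lambda$. This follows from $\widetilde L^0(BC_2)\cong\xi\Lambda$ and the Thom isomorphism.

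The group $G=\{\pm1\}$ of automorphisms of the curve acts on $L$, and $\tmf$ maps to $L^{hG}$. The action on $\Lambda$ is trivial because $[-1](\xi)=\xi$ there. So the generator of $G$ acts by $(-1)^j$ on $\pi_{2j}Y$, for both $Y=X_9(L)$ and $Y=L^{tC_2}$. In the homotopy fixed point spectral sequence, a class in $\pi_{24k+2}Y^{hG}$ which vanishes in $\pi_{24k+2}Y$ determines a natural element of
\[
H^2(G;\pi_{24k+4}Y)=\pi_{24k+4}Y/2 .
\]
The class $\eta$ is detected by $v_1\in H^1(G;\pi_2L)=\pi_2L/2$. So the element attached to $\eta^2\Delta^k$ is $v_1^2\Delta^k$, of valuation $4$. On the other hand, $w$ vanishes in $\pi_*X_9(L)$, since $\varphi$ is injective there and $\eta=0$ in $\pi_*L$. By naturality the same element has valuation at least $5$, a contradiction.
\end{proof}

\subsection{Three facts about $\nu$}

\begin{lem}\label{Lem:nu}
\begin{enumerate}
\item If $\nu z=0$, then $z\in Z_4$.
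\item $\nu\kappa\in I_1$.
\item If $s\equiv54\pmod{192}$, then $Z_4\cap\pi_s\subset I_4$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $R_3=0$, the group $\pi_3X_{-n}$ is a quotient of $\tmf_3(P_n^\infty)$. So $\pi_3X_{-4}=0$, and $\pi_3X_{-3}$ has order at most two.

(1) The cofiber of $X_1\to X_{-3}$ is $\tmf\wedge Y$, where $Y$ is the dual of $P_{-3}^0$, and $a^3$ maps to its bottom cell. If $\nu a^3=0$, this cell extends to a map $S^0\cup_\nu e^4\to\tmf\wedge Y$. This is impossible, since $Sq^4$ detects $\nu$ and $H^4(\tmf\wedge Y)=0$. The connecting map $\partial\colon\pi_0\to\pi_3X_{-3}$ is onto, so $\partial(1)=\nu a^3$. Hence $\partial(z)=0$ whenever $\nu z=0$, that is, $z\in Z_{-4}$.

(2) We first show that $\kappa$ in filtration $1$ survives to $E_5$. We have $d_1\kappa=2\kappa=0$, and $d_2\kappa=0$ because $P_1^3\simeq P_1^2\vee S^3$ stably. The later differentials have total degree $12$, so their values lie in the kernel \eqref{Eqn:Kernel}. Thus $d_3\kappa$ lies in $2\pi_{16}$, the image of $d_1$. Likewise $d_4\kappa$ is represented in $Z_5\cap\Gamma_{17}$. This group is zero, since $\nu\kappa\in Z_5$ would give $0\neq\nu^2\kappa\in Z_7$.

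Hence $\kappa$ extends to a class $\tilde\kappa\in\tmf^*(P_1^5)$. Multiplication by $a^4$ is induced by a map $P_{-3}^1\to P_1^5$ which is nonzero on $H^1(-;\f_2)$. By cellularity, $a^4\tilde\kappa$ is $\kappa$ on the top cell of $P_{-3}^1$. Since $\nu a^4=0$, the class $\nu\kappa$ on this cell vanishes in $\tmf^*(P_{-3}^1)$. So it is a boundary in filtration $1$.

(3) We have $P_4^7\simeq S^4\vee P_5^7$, and the $8$-cell of $P_4^8$ attaches to $S^4$ by an odd multiple of $\nu$. Let $z\in\pi_s$ extend over $P_4^8$. As $\pi_{s+1}=0$, the restriction of the extension to $P_5^7$ factors through $P_6^7=S^6\vee S^7$. Therefore $\nu z\in\eta\pi_{s+2}+2\pi_{s+3}$. By (T1) and (T2), this group meets $\Gamma_{s+3}$ trivially. Since $\nu^2\nu_2\neq0$, we get $z\in2\pi_s\subset I_4$.
\end{proof}

\section{$\tmf$-based Mahowald invariants}\label{Sec:MI}

By Lemma \ref{Lem:Basic}(1), we may replace $\beta$ by $t$ and work in $R_0$, $R_1$, $R_2$ and $R_4$. For $y\in R_d$, an invariant in stem $s$ lies in $Z_{s-d}$ and not in $I_{s-d}$.

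\subsection{Lower bounds}

\begin{lem}\label{Lem:Lower}
For $k=1,\ldots,7$, the stem $\st{t^k}$ is at least $20,45,65,90,113,137,161$, respectively.
\end{lem}

\begin{proof}
The stems to be excluded below are less than $24k$ and are not multiples of $24$. By Lemma \ref{Lem:K} and \eqref{Eqn:MK}, we need only exclude classes in $\Gamma_*$.

Lemma \ref{Lem:t} and \eqref{Eqn:Sphere} give $\st{t}\geq8$. The classes $\epsilon$ and $\eta\epsilon$ are boundaries by \eqref{Eqn:Gamma}. Since $Z_7=0$, we have $\eta\kappa\notin Z_7$, and hence $\kappa\notin Z_6$. Finally $\nu\kappa\in I_1$. So $\st{t}\geq20$.

Next, $\st{t^2}\geq40$, and $\kb^2$, $\eta\kb^2$, $\eta^2\kb^2$ are boundaries by \eqref{Eqn:Gamma}. So $\st{t^2}\geq45$. Products give the bounds for $k=3,4$.

We have $t^5\lt z(z')^2$ for some $z\in\pi_{20}$ and $z'\in\pi_{45}=\z/2$. This product is killed by $2$ in $\pi_{110}=\z/4$, so it lies in $2\pi_{110}\subset I_{110}$. As $Z_{111}=0$ and $\Gamma_{112}=0$, we get $\st{t^5}\geq113$.

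Similarly $\st{t^6}\geq135$, while $Z_{135}=0$ and $\Gamma_{136}\subset I_{136}$. Lastly $\st{t^7}\geq45+113=158$, and $\Gamma_s=0$ for $158\leq s\leq160$.
\end{proof}

\begin{lem}\label{Lem:Step}
For $y\neq0$, we have $\st{y}\leq\st{ty}-20$ and $\st{y}\leq\st{t^2y}-45$. The first inequality is strict if $\Gamma_{\st{ty}}=0$, and the second is strict if $\Gamma_{\st{t^2y}}=0$.
\end{lem}

\begin{proof}
By Lemmas \ref{Lem:K} and \ref{Lem:Lower}, $t\lt\gamma$ for some $\gamma\in\Gamma_{20}$. For $z\in M_{\tmf}(y)$ we get $ty\lt\gamma z\in\Gamma_*$, and equality requires $\gamma z\neq0$. The same argument applies to $t^2$.
\end{proof}

\begin{conv}\label{Conv}
In the proofs of Propositions \ref{Prop:0}, \ref{Prop:1} and \ref{Prop:2}, we treat the exponents $8m+k$, $0\leq k\leq7$, for all $m\geq0$ at once. We subtract $192m$ from stems and suppress the factors $t^{8m}$ and $\Delta^{8m}$; in a product, exactly one factor carries them. Lower bounds for $m=0$ hold for all $m$ because $t^8\lt\Delta^8$. The properties of $\pi_s$ that we use depend only on $s$ modulo $192$.
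\end{conv}

\subsection{The classes $2^i\beta^k$ with $i\leq3$}

\begin{prop}\label{Prop:0}
For $0\leq i\leq3$, the invariant $M_{\tmf}(2^it^{8m+k})$ contains $\Delta^{8m}$ times the entry for $2^i\beta^k$ in Theorem \ref{Thm:Main}.
\end{prop}

\begin{proof}
Put $s_{k,i}=\st{2^it^k}$. Since $2\lt\eta$, we have
\[
s_{k,0}<s_{k,1}<s_{k,2}<s_{k,3}.
\]
By Lemma \ref{Lem:K} and \eqref{Eqn:MK}, $s_{k,i}\leq24k+\rho(i)$. Equality requires $g_i\Delta^k$ to lie in the image of $\pi_*\to\pi_*K/2$. By (T1), this happens only for $i=k=0$, for $i=1$ and $k=0,1,4$, and for $i=2$ and $k=0,1,2,4,5$. If the inequality is strict, then $\Gamma_{s_{k,i}}\neq0$ or $s_{k,i}=24k$.

We have $\st{d_kt^k}\geq24k$ by \eqref{Eqn:Lifts}. Moreover, $s_{k,i}=24k$ forces $2^i=d_k$: it implies $D_k\notin I_{24k}$, and hence $\st{d_kt^k}=24k$. Together with Lemma \ref{Lem:Lower}, this leaves the following possible values. A subscript indicates the only $i$ for which the value is allowed.
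\[
\begin{array}{c|l@{\qquad\quad}c|l}
k&\text{possible values}&k&\text{possible values}\\ \hline
0&0_0,\ 1_1,\ 2_2,\ 3&4&90,\ 96_1,\ 97_1,\ 98_2,\ 99\\
1&20,\ 21,\ 22,\ 24_3,\ 25_1,\ 26_2,\ 27&5&113,\ 116,\ 117,\ 118,\ 120_3,\ 122_2,\ 123\\
2&45,\ 46,\ 48_2,\ 50_2,\ 51&6&137,\ 138,\ 142,\ 144_2,\ 147\\
3&65,\ 66,\ 68,\ 70,\ 72_3,\ 75&7&161,\ 162,\ 164,\ 168_3
\end{array}
\]

\emph{Step 1.} Rows $0$ and $7$ have only four values, so they are determined.

\emph{Step 2.} We claim that $s_{k,3}=24k$ for odd $k$. This holds for $k=7$. If it holds for $k+2$, then $s_{k,3}<24k+3$ by Lemma \ref{Lem:Step}, as $\Gamma_{24k+48}=0$. Since $s_{k,3}\geq24k$, the claim follows. Row $1$ is therefore $20,21,22,24$, and $t\lt\kb$.

\emph{Step 3.} The bound $s_{2,1}\leq49$ gives $s_{2,0}=45$ and $s_{2,1}=46$, so $t^2\lt\eta_1\kb$. The bound $s_{4,0}\leq96$ gives $s_{4,0}=90$. As $t^4\lt\eta_1^2\kb^2$, this class is not in $I_{90}$.

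\emph{Step 4.} Suppose $s_{3,i}=70$. Then $2^it^3\lt\eta_1^2\kb$, so $2^it^4\lt\eta_1^2\kb^2$ and $s_{4,i}=90$. Thus $i=0$, which leaves too few values in row $3$. Hence row $3$ is $65,66,68,72$. Now $s_{2,2}\leq s_{3,2}-20=48$, so row $2$ is $45,46,48,51$.

\emph{Step 5.} Since $s_{4,1}\geq96$, we have $s_{4,2}=98$ and $s_{4,3}=99$. Comparing $q$-expansions gives $4t^4\lt\eta\eta_4$, so $\eta\eta_4\in Z_2$. By \eqref{Eqn:Gamma}, $\eta\eta_4\kb^2\in I_2$, which excludes the value $138$. Row $6$ is therefore $137,142,144,147$, and $\eta_4\kb^2\notin I_{137}$.

\emph{Step 6.} We have $s_{5,1}\geq s_{4,1}+20\geq116$ and $s_{5,2}\geq s_{4,2}+20=118$. If $s_{5,1}=117$, then $2t^5\lt\eta_4\kb$. This gives $2t^6\lt\eta_4\kb^2$ and $s_{6,1}=137$, which is false. So row $5$ is $113,116,118,120$. Finally $s_{4,1}\leq s_{5,1}-20=96$.

It remains to name the classes. In stems $0$, $1$, $2$ and $98$ they are determined by their $q$-expansions. In the other stems, Lemma \ref{Lem:K} provides $D_k$ or an element of $\Gamma_s$. For $s=65$, we have $t^3=t\cdot t^2\lt\eta_1\kb^2$. Otherwise $\Gamma_s$ is cyclic. By Lemma \ref{Lem:Basic}(3), the invariant then contains the generator if $s$ is even, and the element of order two if $s$ is odd.
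\end{proof}

\subsection{The classes $\eta\beta^k$ and $\eta^2\beta^k$}

\begin{prop}\label{Prop:1}
The invariant $M_{\tmf}(\eta t^{8m+k})$ contains $\Delta^{8m}$ times the entry for $\eta\beta^k$ in Theorem \ref{Thm:Main}.
\end{prop}

\begin{proof}
Put $s_k=\st{\eta t^k}$. From \eqref{Eqn:Sphere}, \eqref{Eqn:Lifts} and Proposition \ref{Prop:0}, we have
\[
\eta\lt\nu,\quad\eta t\lt\eta_1,\quad\eta t^3\lt\eta_1^2\kb,\quad\eta t^4\lt\eta_4,\quad\eta t^5\lt\eta_4\kb,\quad\eta t^6\lt\eta_1\eta_4\kb .
\]
Also $s_k\geq3+\st{t^k}$. So $s_0,\ldots,s_7$ are at least $3,25,48,70,97,117,142,164$.

An invariant in stem $s$ now has filtration $s-1$. Besides the stems with $\pi_s=0$, the following cannot occur.
\begin{itemize}
\item Multiples of four with $\Gamma_s=0$. Here $\pi_s$ is torsion-free and $2Z_{s-1}=0$.
\item The stems $49$, $169$ and $170$. Here $\pi_{49}=\eta\pi_{48}$, $\pi_{169}=\eta\pi_{168}$ and $\pi_{170}=\eta^2\pi_{168}$, so Lemma \ref{Lem:Basic}(4) applies.
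\item The stem $118$, because $0=2\cdot\eta t^5\lt\eta\eta_4\kb$.
\end{itemize}
Lemma \ref{Lem:Upper} gives $s_7\leq175$, so $s_7=164$. We now apply Lemma \ref{Lem:Step} repeatedly. First $s_6\leq144$ and $s_5\leq119$, so $s_6=142$ and $s_5=117$. Then $s_4\leq97$ and $s_3\leq72$, so $s_4=97$ and $s_3=70$. Then $s_2\leq50$ and $s_1\leq25$, so $s_2=50$ and $s_1=25$. Lastly, multiplication by $t^7$ gives $s_0\leq164-161=3$.

The products above name the classes for $k=0,1,3,4,5$. The groups $\pi_{142}$ and $\Gamma_{164}$ have order two, which handles $k=6,7$. For $k=2$, the group $\pi_{50}/\eta^2\pi_{48}$ is generated by $\eta_1^2$.
\end{proof}

\begin{prop}\label{Prop:2}
The invariant $M_{\tmf}(\eta^2t^{8m+k})$ contains $\Delta^{8m}$ times the entry for $\eta^2\beta^k$ in Theorem \ref{Thm:Main}.
\end{prop}

\begin{proof}
Now put $s_k=\st{\eta^2t^k}$. Multiplying two classes from Proposition \ref{Prop:1} shows that $\eta^2t^k\lt z_k$ for $0\leq k\leq6$, where
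\[
(z_0,\ldots,z_6)=(\nu^2,\ \nu\eta_1,\ \nu\eta_1^2,\ \eta_1^3,\ \nu\eta_4,\ \eta_1\eta_4,\ \eta_1^2\eta_4).
\]
It also shows that $s_7\geq3+164$. So $s_0,\ldots,s_7$ are at least $6,28,53,75,100,122,147,167$.

An invariant in stem $s$ now has filtration $s-2$. Besides the stems with $\pi_s=0$, the following cannot occur.
\begin{itemize}
\item The stem $54$, by Lemma \ref{Lem:nu}(3), and the stems $76$ and $172$, by Lemma \ref{Lem:d3}.
\item The stems $169$ and $177$, since $Z_7=0$.
\item The stems $170$ and $178$, where $\pi_s=\eta\pi_{s-1}\subset I_0$.
\item The stem $176$. Indeed $\eta Z_6\subset Z_7=0$, and the kernel of $\eta$ on $\pi_{176}$ is $2\pi_{176}\subset I_6$.
\end{itemize}
Lemma \ref{Lem:Upper} gives $s_7\leq178$, so $s_7=168$. The kernel of $\eta$ on $\pi_{168}$ is $2\pi_{168}+\z_2D_7$, so $D_7\in M_{\tmf}(\eta^2t^7)$.

Since $\Gamma_{168}=0$, Lemma \ref{Lem:Step} gives $s_6<148$ and $s_5<123$. So $s_6=147$ and $s_5=122$. Since $\Gamma_{122}=0$, it gives $s_4<102$ and $s_3<77$. So $s_4=100$ and $s_3=75$. Then $s_2\leq55$ and $s_1\leq30$, so $s_2=53$ and $s_1=28$. Lastly $s_0\leq168-161=7$, so $s_0=6$.

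Thus $z_k\in M_{\tmf}(\eta^2t^k)$ for $k\leq6$. The class $z_6$ has order two, so it equals $4\nu_6$.
\end{proof}

\subsection{$v_1$-periodic invariants}

\begin{prop}\label{Prop:v1}
The classes listed in Theorem \ref{Thm:Main}(2) lie in $M_{\tmf}(2^{4j+i+4}t^k)$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:t}, $ct^k=bt^k-ut^{k+1}$. We have $bt^k\lt B_k$, and Lemma \ref{Lem:Lower} gives $\st{t^{k+1}}\geq24(k+1)-7>|B_k|$. So $16t^k\lt B_k$, and in particular $16\lt c_4$. Multiplying by $2\lt\eta$ gives $32t^k\lt\eta B_k$ and $64t^k\lt\eta^2B_k$.

By \eqref{Eqn:eta3}, $\st{128t^k}\geq24k+12=\st{128t^k}_K$. So an element of $M_{\tmf}(128t^k)$ differs from $C_k$ by an element of $2\pi_{24k+12}+\Gamma_{24k+12}$. This group lies in $I_4$, because $\kb^3\in\Gamma_*Z_4$ and $\eta\epsilon\nu_6\in\eta\pi_*$. Thus $128t^k\lt C_k$.

Now multiply by $16^j\lt c_4^j$. The resulting classes are nonzero in $\pi_*K/2$, so they are not boundaries.
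\end{proof}

\begin{prop}\label{Prop:4}
For all $i,k\geq0$, we have $g_ic_4\Delta^k\in M_K(2^i\alpha t^k)$ and
\[
\st{2^i\alpha t^k}=\st{2^i\alpha t^k}_K=24k+8+\rho(i).
\]
\end{prop}

\begin{proof}
We first show that $\st{y}\geq8$ for all $y\in R_4$. If $\eta^s\in Z_{s-4}$ with $0\leq s\leq2$, then $0\neq\eta^3\in Z_{-1}=0$. So the stems $0$, $1$, $2$ do not occur, and neither does the stem $3$. The stem $6$ does not occur because $\nu^2\in\Gamma_*Z_2$.

Since $\pi_{11}=0$, Lemma \ref{Lem:nu}(1) gives $y\in R_4$ with $y\lt c_4$. Then $\st{y}=\st{y}_K=8$. All elements of $(2,t)R_4$ have invariants in stems at least $9$, so $y$ is a unit multiple of $\alpha$. Hence $\alpha\lt c_4$, and the statements about $K$ follow from \eqref{Eqn:MK}.

Suppose $\st{\alpha t^{k-1}}=24(k-1)+8$. Then $\st{\alpha t^k}\geq24k+4$. By (T2), Lemma \ref{Lem:Basic}(4) and \eqref{Eqn:Gamma},
\[
\Gamma_{24k+4}\subset\eta\pi_*\subset I_0,\quad\Gamma_{24k+5}\subset\eta\Gamma_*\subset I_1,\quad\Gamma_{24k+6}\subset\nu\Gamma_*\subset I_2,\quad\Gamma_{24k+7}=0 .
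\]
So $\st{\alpha t^k}=24k+8$ by Lemma \ref{Lem:K}. The lower bounds for $i>0$ follow from $2\lt\eta$, \eqref{Eqn:eta3} and $16\lt c_4$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Part (1) is contained in Propositions \ref{Prop:0}, \ref{Prop:1} and \ref{Prop:2}.

We next prove (4), for $y\in R_d$ with $d\in\{0,1,2,4\}$. Let $s$ be the lowest stem in question. Only finitely many monomials have invariants in stem $s$. The sum $y'$ of the remaining monomials of $y$ satisfies $\st{y'}>s$, because it is a finite sum of such monomials plus an element of $(2,t)^{s+1}R_d$. Hence $y\lt z_1+\cdots+z_r$, and it suffices to show that the $z_j$ are linearly independent modulo $I_{s-d}$.

For $d=1,2$, we have $r=1$. For $d=0,4$, the monomials with $\st{\mu_j}=\st{\mu_j}_K$ involve distinct powers of $t$. Their classes have distinct orders in $q$, so they are independent in $\pi_sK/2$. At most one other monomial occurs, because the stems in Proposition \ref{Prop:0} are distinct. Its class is nonzero modulo $I_{s-d}$ and maps to zero in $\pi_sK/2$. This proves independence, and hence (4) and the statement about $E_\infty$.

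The first half of (2) is Proposition \ref{Prop:v1}. By Proposition \ref{Prop:4} and the previous paragraph, the map $Z_n/I_n\to\pi_*K/2$ is injective in total degree $4$. The classes listed in (2) have the correct images in $\pi_*K/2$. Since $\eta\in Z_1$ and $Z_0=\pi_*$, it remains to check that $B_k\in Z_4$. If $k\not\equiv2\pmod4$, then $\nu B_k=0$, either by our choice of $B_k$ or because $\pi_{24k+11}=0$, and Lemma \ref{Lem:nu}(1) applies. If $k\equiv2\pmod4$, then $\Gamma_{24k+8}=0$. By \eqref{Eqn:Kernel}, $B_k$ is then congruent modulo $2\pi_*\subset I_4$ to an element of $M_{\tmf}(\alpha t^k)$.

The first half of (3) is Lemma \ref{Lem:Basic}(1). We have shown that $\st{t^8\mu}=\st{\mu}+192$ for each monomial $\mu$, and (4) extends this to every $y$. Since $t^8\lt\Delta^8$, the second half follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Compare}]
The values are read off from Theorem \ref{Thm:Main}. For $i=17,18,21,22,29,30$, no monomial of the relevant degree has its invariant in the stated stem. For $i=7,23,24$, every invariant of the relevant degree in the stated stem is nonzero in $\pi_*K/2$, whereas the stated class lies in $\Gamma_*$.
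\end{proof}

\section{Consequences for the homotopy $\beta$-family}\label{Sec:Sphere}

We use two further results. Mahowald and Ravenel \cite{MR93} showed that, for $i\geq1$, the stem $|M(2^i)|$ is $\rho(i)$ if $i\equiv1,2\pmod4$ and $\rho(i)-1$ otherwise. Behrens, Mahowald and Quigley \cite{BMQ23} showed that the image of $h$ is generated by $\pi_{\leq3}$, the classes $\eta c_4^j$ and $\eta^2c_4^j$, and the groups $\Gamma_s$ with $s\not\equiv3\pmod{24}$.

\begin{proof}[Proof of Corollary \ref{Cor:Sphere}]
(1) Let $i>1$, and suppose that $z\in h(M(y))\cap M_{\tmf}(M_{bo}(2^i))$. Write $i=4k+e$ with $0\leq e\leq3$, and put $s=|z|$. Congruences on $k$ are modulo $8$, and we suppress powers of $\Delta^8$.

If $e=3$, then $z$ has infinite order by Proposition \ref{Prop:4}, which is impossible. The image of $h$ is zero in stem $s$ if $e\leq1$ and $k\equiv0$, and also if $e=2$ and $k\equiv3,6,7$. If $e=1$ and $k\equiv1,2,4$, or if $e=2$ and $k\equiv5$, the image is generated by $\eta c_4^{3k}$ or $\eta^2c_4^{3k}$. That class is a boundary in the relevant filtration by Lemma \ref{Lem:Basic}(4). For $e\neq0$, this leaves exactly the listed classes of $i$.

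It remains to exclude $e=0$ with $k\not\equiv0,5$. Here $|y|=8k-1$ and $h(y)\lt z$, so $z\in Z_{s+1}$. We apply Lemma \ref{Lem:Basic} in each case.
\begin{itemize}
\item If $k\equiv1$, then $z$ is an odd multiple of $\kb$. This contradicts $2Z_5=0$.
\item If $k\equiv4$, then $z=\eta_1^2\kb^2\in Z_3$. Since $\kb\in Z_4$, we get $0\neq\eta_1^2\kb^3\in Z_7$, which is impossible.
\item If $k\equiv2,3,6,7$, then $s+1\equiv2\pmod4$, so $\eta z\in2\pi_{s+1}\subset I_{s+1}$. For $k\equiv2,3,7$, this contradicts $2\beta^k\lt\eta z$ and $\st{2\beta^k}=s+1$. For $k\equiv6$, it contradicts $\eta z=\eta\eta_4\kb^2\neq0$ and $2\pi_{138}=0$.
\end{itemize}

(2) Let $i=4k+e$ with $e\in\{1,2\}$. Since $|y|=\rho(i)$, the image of $y$ in $\pi_*KO$ lies in $M_{KO}(2^i)$ and is nonzero. So $h(y)\equiv\eta^ec_4^k$ modulo $\Gamma_*$. By Lemma \ref{Lem:t}, the image of $y$ in $R_*$ is $\eta^e\beta^k$ times a unit of $R_0$. The inequality now follows from naturality. If it is an equality, then $h(M(y))\subset M_{\tmf}(\eta^e\beta^k)$, and (1) applies.
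\end{proof}

\end{document}
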